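\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\setlist[enumerate]{label=(\alph*)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\flo}[1]{\lfloor #1\rfloor}
\let\leq\leqslant
\let\geq\geqslant

\title{On the Kohayakawa--Kreuter threshold for forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kohayakawa--Kreuter conjecture, now a theorem, locates the threshold at which $G_{n,p}$ becomes Ramsey for a tuple $(H_1,\dots,H_r)$, provided that two of these graphs contain a cycle. We prove that the same conclusion holds as soon as one of the graphs contains a cycle and another is not a star forest. The condition on star forests is best possible: for them even the predicted exponent can be wrong, and we determine the correct one when $H_1$ is strictly $1$-balanced. Our results extend to finite families of graphs. The main new ingredient is a partitioning theorem: for every real $m>1$, each graph of maximal density at most $m$ is the union of a star forest and a graph of fractional arboricity strictly less than $m$.
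\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ramsey properties of random graphs}
Let $r\geq2$. A graph $G$ is \emph{Ramsey for} $(H_1,\dots,H_r)$ if its edges cannot be colored with $1,\dots,r$ in such a way that, for each $i$, color $i$ contains no copy of $H_i$. Throughout, graphs are finite and simple, and the forbidden graphs $H_i$ have at least one edge and no isolated vertices. Writing $v_J$ and $e_J$ for the numbers of vertices and edges of $J$, we use the three densities
\[
 m(H)\coloneqq\max_{J\subseteq H,\,v_J\geq1}\frac{e_J}{v_J},\qquad
 m_1(H)\coloneqq\max_{J\subseteq H,\,v_J\geq2}\frac{e_J}{v_J-1},\qquad
 m_2(H)\coloneqq\max_{J\subseteq H,\,v_J\geq3}\frac{e_J-1}{v_J-2}.
\]
By convention, $m_2(K_2)=1/2$, and all three vanish on edgeless graphs. Thus $m_2(H)$ equals $1/2$ for matchings, equals $1$ for all other forests, and exceeds $1$ when $H$ contains a cycle.

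R\"odl and Ruci\'nski~\cite{RR} proved that $n^{-1/m_2(H)}$ is a threshold\footnote{That is, the probability of the property tends to $0$ when $p$ is of smaller order and to $1$ when $p$ is of larger order. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.} for the binomial random graph $G_{n,p}$ to be Ramsey for $(H,\dots,H)$, unless $H$ is a \emph{star forest}, that is, a vertex-disjoint union of stars. To treat distinct graphs, order them so that $m_2(H_1)\geq\dots\geq m_2(H_r)$ and put
\[
 m_2(H_1,H_2)\coloneqq\max_{J\subseteq H_1,\,v_J\geq2}\frac{e_J}{v_J-2+1/m_2(H_2)}.
\]
Kohayakawa and Kreuter~\cite{KK} predicted that there are constants $c,C>0$ for which
\begin{equation}\label{eq:KK}\tag{KK}
 \lim_{n\to\infty}\Pr\bigl(G_{n,p}\text{ is Ramsey for }(H_1,\dots,H_r)\bigr)=
 \begin{cases}
 1&\text{if }p\geq Cn^{-1/m_2(H_1,H_2)},\\
 0&\text{if }p\leq cn^{-1/m_2(H_1,H_2)}.
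 \end{cases}
\end{equation}
The two lines are called the \emph{$1$-statement} and the \emph{$0$-statement}. The original formulation allowed forests. Since some forests are exceptional already in the symmetric case, Kohayakawa, Schacht, and Sp\"ohel~\cite{KSS} added the hypothesis $m_2(H_2)>1$, and it is in this form that the conjecture has been settled.

After work on cycles, cliques and regular graphs~\cite{KK,MSSS,LMMS,Hyde}, the general proof came in several parts. The $1$-statement is due to Mousset, Nenadov, and Samotij~\cite{MNS}, and the $0$-statement for $m_2(H_1)=m_2(H_2)$ to Kuperwasser and Samotij~\cite{KS}. Kuperwasser, Samotij, and Wigderson~\cite{KSW} and, independently, Bowtell, Hancock, and Hyde~\cite{BHH} reduced the general $0$-statement to a deterministic coloring problem and solved that problem for most tuples. Christoph, Martinsson, Steiner, and Wigderson~\cite{CMSW} solved it for the remaining ones. Recently, Yancey~\cite{Yancey} proved the partitioning conjecture of~\cite{KSW}, and with it the version for families of graphs (see Section~\ref{sec:families}).

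\begin{theorem}[\cite{MNS,KS,KSW,BHH,CMSW,Yancey}]\label{thm:known}
Statement \eqref{eq:KK} holds whenever $m_2(H_2)>1$. The same is true for finite families of graphs.
\end{theorem}

\subsection{New results}
Theorem~\ref{thm:known} says nothing about a graph with a cycle versus a tree. Our main result shows that \eqref{eq:KK} remains true there, and that, as in the symmetric case, only star forests need to be set aside.

\begin{theorem}\label{thm:main}
Let $H_1,\dots,H_r$ be graphs with $m_2(H_1)\geq\dots\geq m_2(H_r)$ and $m_2(H_1)>1$. Suppose that, for some $i\geq2$,
\begin{enumerate}
\item $H_i$ is not a star forest, or
\item $H_i$ has maximum degree at least $e_{H_1}+2$.
\end{enumerate}
Then \eqref{eq:KK} holds.
\end{theorem}

In particular, if $H$ contains a cycle, then the Kohayakawa--Kreuter prediction is correct for $H$ and every connected graph $L$, with the possible exception of finitely many stars.

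The new case of Theorem~\ref{thm:main} is $m_2(H_2)=1$, in which $m_2(H_1,H_2)=m_1(H_1)$. Our proof of this case does not use Theorem~\ref{thm:known}. Its content is the $0$-statement. The $1$-statement follows quickly from the vertex-coloring theorem of \L uczak, Ruci\'nski, and Voigt~\cite{LRV} (see also~\cite{KSS,MNS}), and we claim no novelty for it.

Star forests really are exceptional, whichever ones we choose.

\begin{theorem}\label{thm:stars}
Let $H_2,\dots,H_r$ be star forests, not all of them matchings, and put $s\coloneqq\sum_{i=2}^r(\Delta(H_i)-1)$. For every $t\geq6s$, the property of being Ramsey for $(K_{2,t},H_2,\dots,H_r)$ has threshold
\[
 n^{-\frac12-\frac1{t+2s}}.
\]
This is polynomially smaller than the value $n^{-\frac12-\frac1{2t}}$ predicted by \eqref{eq:KK}.
\end{theorem}

\begin{remark}
If $H_2,\dots,H_r$ are all matchings, then $m_2(H_1,H_2)=m(H_1)$. The union of sufficiently many disjoint copies of $H_1$ is then Ramsey, so the $0$-statement fails by Theorem~\ref{thm:small} below. Hence, for given $H_2,\dots,H_r$, statement \eqref{eq:KK} holds for all admissible $H_1$ \emph{if and only if} one of them is not a star forest. Theorem~\ref{thm:stars} with $r=2$ and $t=6s$ also shows that the bound in Theorem~\ref{thm:main}(b) is optimal up to a constant factor. Finally, the hypothesis $m_2(H_1)>1$ cannot be dropped, as \eqref{eq:KK} fails for a pair of three-edge paths~\cite{FK}.
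\end{remark}

The heart of the paper is the following deterministic result. We write $G\setminus F$ for the graph that remains when the edges of $F$ are removed from $G$.

\begin{theorem}\label{thm:partition}
Let $m>1$ be a real number. Every graph $G$ with $m(G)\leq m$ contains a star forest $F$ such that $m_1(G\setminus F)<m$.
\end{theorem}

The closest earlier results find a pseudoforest~\cite{CMSW} or a forest (\cite{KSW} for integer $m$, \cite{Yancey} in general) whose removal leaves a graph with $m_2\leq m$. They make the remainder sparser than we do, but they give no control over which trees appear in $F$, and so they cannot be used when a tree is forbidden. Their proofs rest on fractional orientations and on matroid union. Ours is a greedy procedure.

\subsection{Ramsey properties of graph families}\label{sec:families}
Following~\cite{KSW}, we call $G$ Ramsey for a tuple $(\cH_1,\dots,\cH_r)$ of non-empty finite families if each $r$-coloring of its edges has, for some $i$, a copy of a member of $\cH_i$ in color $i$. We let $m_1(\cH)$ and $m_2(\cH)$ be the minima of $m_1$ and $m_2$ over $\cH$. We define $m_2(\cH_1,\cH_2)$ as the minimum of $m_2(H_1,H_2)$ over $H_1\in\cH_1$, where $H_2\in\cH_2$ attains $m_2(\cH_2)$. Then \eqref{eq:KK} makes sense for families, and Theorem~\ref{thm:main} is a special case of the next result.

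\begin{theorem}\label{thm:families}
Let $\cH_1,\dots,\cH_r$ be finite families with $m_2(\cH_1)\geq\dots\geq m_2(\cH_r)$ and $m_2(\cH_1)>1$. Suppose that, for some $i\geq2$,
\begin{enumerate}
\item no member of $\cH_i$ is a star forest, or
\item every member of $\cH_i$ has maximum degree at least $2+\max\{e_H:H\in\cH_1\}$.
\end{enumerate}
Then \eqref{eq:KK} holds for $(\cH_1,\dots,\cH_r)$.
\end{theorem}

We also prove a counterpart for forests of the reduction in~\cite{KSW,BHH}, which identifies the threshold even when \eqref{eq:KK} is false. A graph $H$ is \emph{strictly $1$-balanced} if $e_J/(v_J-1)<e_H/(v_H-1)$ for all $J\subsetneq H$ with $v_J\geq2$.

\begin{theorem}\label{thm:general}
Let $\cH_1$ be a finite family of strictly $1$-balanced graphs with $\alpha\coloneqq m_1(\cH_1)>1$, and let $\cH_2,\dots,\cH_r$ be finite families, each containing a forest. Let $\rho$ be the infimum of $m(G)$ over all graphs $G$ that are Ramsey for $(\cH_1,\dots,\cH_r)$.
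\begin{enumerate}
\item Being Ramsey for $(\cH_1,\dots,\cH_r)$ has threshold $n^{-1/\min\{\alpha,\rho\}}$. If $\rho<\alpha$, then the infimum is attained.
\item There is a $c>0$ such that $G_{n,p}$ is a.a.s.\ not Ramsey for $p\leq cn^{-1/\alpha}$ if and only if every Ramsey graph $G$ satisfies $m(G)>\alpha$.
\end{enumerate}
\end{theorem}

For tuples of graphs with $m_2(H_1)>1$, we leave the threshold undetermined in only one situation: $H_1$ is not strictly $1$-balanced and $H_2,\dots,H_r$ are star forests of maximum degree at most $e_{H_1}+1$, not all of them matchings.

\subsection{Organization}
Section~\ref{sec:outline} describes the strategy and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:prob} contains the probabilistic lemma and the proof of Theorem~\ref{thm:general}. Theorems~\ref{thm:partition} and~\ref{thm:families} are proved in Section~\ref{sec:det}. Appendix~\ref{sec:degree} supplies the simpler partition needed for condition (b), and Appendix~\ref{sec:stars} proves Theorem~\ref{thm:stars}.

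\section{Proof outline}\label{sec:outline}
We keep the division into a probabilistic and a deterministic lemma that goes back to R\"odl and Ruci\'nski. Suppose that $H_1$ is strictly $1$-balanced and that $p\leq cn^{-1/\alpha}$, where $\alpha=m_1(H_1)$. Only the edges that lie in copies of $H_1$ matter, since all others may receive color $1$. The probabilistic lemma says that these edges a.a.s.\ form a graph of maximal density at most $\alpha$. Its proof is a simpler form of the exploration arguments in~\cite{KS,KSW}, with copies glued along vertices instead of edges. Theorem~\ref{thm:partition} then gives a star forest that meets every copy of $H_1$, and we assign it a color in which star forests are harmless.

To prove Theorem~\ref{thm:partition}, we remove stars one at a time. The \emph{excess} of a vertex set $W$ is the number of its edges minus $m(|W|-1)$. It starts at no more than $m$ and must end up negative whenever $|W|\geq2$. The difficulty is that a leaf of a removed star can never be touched again, so a dense set with many leaves may become impossible to repair. We therefore keep the sum of the rounded excess and the number of leaves at most $k=\flo m$ in every well-connected set.

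This rule forbids some deletions. However, the sets where the bound is tight are structured enough that we can always find a center at which no useful deletion is initially forbidden. Suppose that a dense set survives the procedure. We show that its vertices can be ordered so that each has at most $k$ later neighbors, apart from a few that have $k+1$. Each of these exceptional vertices has used up a unit of excess, so there are too few of them for the set to be dense.

\section{Preliminaries}\label{sec:prelim}

\subsection{Random graphs}
We quote two classical results.

\begin{theorem}[{see \cite[Theorems 3.4 and 3.9]{JLR}}]\label{thm:small}
Let $G$ be a fixed graph with at least one edge. The probability that $G_{n,p}$ contains a copy of $G$ tends to $1$ if $p\gg n^{-1/m(G)}$, and it is bounded away from $0$ if $p=\Omega(n^{-1/m(G)})$.
\end{theorem}

\begin{theorem}[\L uczak--Ruci\'nski--Voigt~\cite{LRV}]\label{thm:LRV}
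For every graph $H$ containing a cycle and every $j\geq2$, there is a $C$ such that, for $p\geq Cn^{-1/m_1(H)}$, a.a.s.\ every $j$-coloring of the vertices of $G_{n,p}$ has a monochromatic copy of $H$.
\end{theorem}

\begin{lemma}\label{lem:one}
Suppose that $m_1(\cH_1)>1$ and that each of $\cH_2,\dots,\cH_r$ contains a forest. Then there is a $C$ such that $G_{n,p}$ is a.a.s.\ Ramsey for $(\cH_1,\dots,\cH_r)$ when $p\geq Cn^{-1/m_1(\cH_1)}$.
\end{lemma}
\begin{proof}
Choose $H\in\cH_1$ attaining $m_1(\cH_1)$, and choose $D$ so that each $\cH_i$ with $i\geq2$ contains a forest on at most $D$ vertices. A graph of minimum degree at least $D$ contains all such forests. So if color $i$ is $\cH_i$-free for each $i\geq2$, then each of these colors forms a $D$-colorable graph, and their union has a proper vertex coloring with $D^{r-1}$ colors. By Theorem~\ref{thm:LRV}, a.a.s.\ one class of any such coloring contains a copy of $H$. All edges of this copy have color $1$.
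\end{proof}

\subsection{Strong sets}
Fix a real number $m>0$. The \emph{excess} of a non-empty set $W$ of vertices of a graph $\Gamma$ is
\[
 d(W)=d_\Gamma(W)\coloneqq e_{\Gamma[W]}-m(|W|-1).
\]
Single vertices have excess $0$, and $m(\Gamma)\leq m$ holds precisely when all excesses are at most $m$. If $A\cap B\neq\varnothing$, then
\begin{equation}\label{eq:supermodular}
 d(A\cup B)+d(A\cap B)=d(A)+d(B)+e(A\setminus B,B\setminus A),
\end{equation}
where the last term counts the edges between the two sets.

\begin{definition}
A set $W$ with $|W|\geq2$ is \emph{strong} in $\Gamma$ if, for every partition of $W$ into non-empty parts $W_1,\dots,W_j$, at least $m(j-1)$ edges join different parts. Equivalently, $\sum_i d(W_i)\leq d(W)$ for every such partition. An inclusion-maximal strong set is a \emph{cluster}.
\end{definition}

In the terminology of Cunningham~\cite{Cun}, this says that $\Gamma[W]$ has strength at least $m$. A set that is strong in a subgraph of $\Gamma$ is also strong in $\Gamma$. The following facts are standard, and we include the short proofs.

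\begin{lemma}\label{lem:strong}
The following hold in every graph $\Gamma$.
\begin{enumerate}
\item If $W$ is strong, then $d(W)\geq0$, and $d(W)\geq\sum_i d(A_i)$ for all pairwise disjoint non-empty sets $A_i\subseteq W$.
\item The union of two intersecting strong sets is strong. In particular, distinct clusters are disjoint.
\item We have $m_1(\Gamma)<m$ if and only if $\Gamma$ has no strong set.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), use the partition into singletons, and the partition obtained by adding singletons to the sets $A_i$.

For (b), let $A$ and $B$ be strong and intersecting, and consider a partition of $A\cup B$. If $j$ parts meet $A$, then at least $m(j-1)$ edges run between them, so merging them does not decrease the sum of the excesses. The same is true when we next merge all parts that meet $B$. The result is the partition with a single part.

For (c), a strong set witnesses $m_1(\Gamma)\geq m$ by (a). Conversely, if $m_1(\Gamma)\geq m$, take a minimal $W$ with $|W|\geq2$ and $d(W)\geq0$. Its proper non-empty subsets have excess at most $0$, so it is strong.
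\end{proof}

\section{Proof of the probabilistic lemma}\label{sec:prob}
For a graph $G$ and a family $\cH$, let $G^{\cH}$ be the union of all copies of members of $\cH$ in $G$. Since edges outside $G^{\cH_1}$ can safely be given color $1$, the graph $G$ is Ramsey for $(\cH_1,\dots,\cH_r)$ if and only if $G^{\cH_1}$ is.

\begin{lemma}\label{lem:prob}
Let $\cH$ be a finite family of strictly $1$-balanced graphs, and let $\beta$ be a rational number with $0<\beta\leq m_1(\cH)$.
\begin{enumerate}
\item For every graph $G$, each component $Q$ of $G^{\cH}$ satisfies $e_Q\geq\beta(v_Q-1)$.
\item There is a $c>0$ such that a.a.s.\ $m(G_{n,p}^{\cH})\leq\beta$ when $p\leq cn^{-1/\beta}$.
\item If $p\ll n^{-1/\beta}$, then a.a.s.\ $m(G_{n,p}^{\cH})<\beta$.
\end{enumerate}
\end{lemma}

We first derive the general threshold from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that $\rho<\alpha$, and fix $\gamma\in(\rho,\alpha)$. If $G$ is Ramsey and $m(G)\leq\gamma$, then $G^{\cH_1}$ is Ramsey as well. By Lemma~\ref{lem:prob}(a), its components $Q$ satisfy $\alpha(v_Q-1)\leq\gamma v_Q$, so they have at most $\alpha/(\alpha-\gamma)$ vertices. Thus $m(G^{\cH_1})$, which is at most $m(G)$, takes only finitely many values, and the infimum is attained.

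It follows that $\beta\coloneqq\min\{\alpha,\rho\}$ is always positive and rational. For $p\gg n^{-1/\beta}$, the graph $G_{n,p}$ is a.a.s.\ Ramsey, by Theorem~\ref{thm:small} if $\rho<\alpha$ and by Lemma~\ref{lem:one} otherwise. For $p\ll n^{-1/\beta}$, Lemma~\ref{lem:prob}(c) gives $m(G_{n,p}^{\cH_1})<\rho$ a.a.s., and then $G_{n,p}$ is not Ramsey. This proves (a). In (b), the condition is sufficient by Lemma~\ref{lem:prob}(b) with $\beta=\alpha$, and necessary by Theorem~\ref{thm:small}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
We use excesses and strong sets with parameter $\beta$, and write $d(S)\coloneqq e_S-\beta(v_S-1)$ for a graph $S$. Let $\beta=a/q$ with $a,q$ positive integers, so that all excesses are multiples of $1/q$.

A partition of $H\in\cH$ into $j$ parts has at most $m_1(H)(v_H-j)$ edges inside the parts, and hence at least $m_1(H)(j-1)$ edges between them. So $V(H)$ is strong, and in particular $H$ is connected. By Lemma~\ref{lem:strong}(b), the vertex set of each component $Q$ of $G^{\cH}$ is strong in $Q$. Lemma~\ref{lem:strong}(a) now gives (a). It also shows that $m(Q)>\beta$ implies $d(Q)>\beta$, and that $m(Q)\geq\beta$ implies $d(Q)\geq\beta$.

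We can build $Q$ through graphs $S_1\subsetneq S_2\subsetneq\dotsb$, where $S_1$ is a copy of a member of $\cH$ and each step adds a copy that shares a vertex with the current graph. Suppose that a step adds a copy of $H$ meeting the current graph in $J\subsetneq H$. The excess changes by
\[
 e_H-e_J-\beta(v_H-v_J)\geq\bigl(m_1(H)-\beta\bigr)(v_H-v_J)\geq0.
\]
Call the step \emph{degenerate} if $v_J\geq2$. In that case the first inequality is strict, so the excess grows by at least $1/q$.

Let $\cS$ be the class of graphs that can be built in this way with at most $a+1$ degenerate steps. Since $d(S_1)\geq0$, any $S_i$ with $d(S_i)\leq\beta$ was built with at most $a$ degenerate steps. So if $d(Q)>\beta$, then the first $S_i$ with $d(S_i)>\beta$ belongs to $\cS$, and it satisfies $e_{S_i}\geq\beta v_{S_i}+1/q$. Likewise, if $d(Q)\geq\beta$, then $Q$ contains some $S\in\cS$ with $e_S\geq\beta v_S$.

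We claim that $\cS$ has at most $\Lambda^v$ isomorphism types on $v$ vertices, for some $\Lambda=\Lambda(\cH,\beta)$. Put $M\coloneqq\sum_{H\in\cH}v_H$. Consider first a graph on at most $w$ vertices built without degenerate steps. The incidences between its vertices and the copies used form a tree on at most $2w$ nodes. Label each incidence by the relevant member of $\cH$ and the relevant vertex of that member. The labeled tree determines the graph, so there are at most $(4M)^{2w}$ types. Now let $S\in\cS$ have $v$ vertices, and put $R\coloneqq(a+1)M$. Repeat the construction of $S$, but in each step glue the new copy along only one of the shared vertices. This gives a graph on at most $v+R$ vertices built without degenerate steps, from which $S$ arises by identifying at most $R$ pairs of vertices and merging parallel edges. The number of types is therefore at most $(4M)^{2(v+R)}(v+R)^{2R}$, which proves the claim.

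Each type has at most $n^v$ copies in $K_n$. By the union bound,
\[
 \Pr\bigl(m(G_{n,p}^{\cH})>\beta\bigr)\leq p^{1/q}\sum_{v\geq1}(\Lambda np^\beta)^v
 \qquad\text{and}\qquad
 \Pr\bigl(m(G_{n,p}^{\cH})\geq\beta\bigr)\leq\sum_{v\geq1}(\Lambda np^\beta)^v.
\]
The first bound gives (b) when $\Lambda c^\beta\leq1/2$, and the second gives (c).
\end{proof}

\section{Proof of the deterministic lemma}\label{sec:det}
Theorem~\ref{thm:partition} is the deterministic lemma for condition (a) of Theorem~\ref{thm:families}. For condition (b) we use the following statement, proved in Appendix~\ref{sec:degree}.

\begin{proposition}\label{prop:degree}
Let $m=a/q>1$, where $a$ and $q$ are positive integers. Every graph $G$ with $m(G)\leq m$ has a subgraph $F$ with $\Delta(F)\leq a+1$ and $m_1(G\setminus F)<m$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
By Theorem~\ref{thm:known}, we may assume that $m_2(\cH_2)\leq1$, so each of $\cH_2,\dots,\cH_r$ contains a forest. Under either condition, $\cH_i$ contains no matching. Hence $m_2(\cH_2)=1$ and $m_2(\cH_1,\cH_2)=m_1(\cH_1)\eqqcolon\alpha$. Every member of $\cH_1$ contains a cycle, so $\alpha>1$. The $1$-statement is Lemma~\ref{lem:one}.

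For each $H\in\cH_1$, choose a minimal subgraph attaining $m_1(H)$. These subgraphs form a family $\cH$ of strictly $1$-balanced graphs with $m_1(\cH)=\alpha$. By Lemma~\ref{lem:prob}(b), if $p\leq cn^{-1/\alpha}$, then a.a.s.\ $G\coloneqq G_{n,p}^{\cH}$ satisfies $m(G)\leq\alpha$. In case (a), apply Theorem~\ref{thm:partition} with $m=\alpha$. In case (b), write $\alpha=e_J/(v_J-1)$ with $J\in\cH$ and apply Proposition~\ref{prop:degree} with $a=e_J$. In both cases we obtain an $\cH_i$-free graph $F\subseteq G$ with $m_1(G\setminus F)<\alpha$. Then $F$ contains an edge of every copy of a member of $\cH$ in $G_{n,p}$. Giving color $i$ to $F$ and color $1$ to all other edges shows that $G_{n,p}$ is not Ramsey.
\end{proof}

We turn to Theorem~\ref{thm:partition}. For the rest of this section, fix $m>1$ and a graph $G$ with $m(G)\leq m$, and write
\[
 k\coloneqq\flo m\geq1,\qquad \varepsilon\coloneqq m-k.
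\]
Excesses and strong sets are taken with parameter $m$. Recall that every excess in every subgraph of $G$ is at most $m$.

\subsection{The deletion procedure}
We maintain a spanning subgraph $\Gamma$ of $G$ and a classification of the vertices as \emph{free} vertices, \emph{centers}, and \emph{leaves}. The set of leaves is denoted by $T$. Initially $\Gamma=G$ and all vertices are free. Unless we say otherwise, all notions refer to the current $\Gamma$ and $T$.

The \emph{load} of a strong set $W$ is the integer
\[
 \ell(W)\coloneqq\flo{d(W)}+|W\cap T|.
\]
A strong set is \emph{critical} if its load equals $k$. For a vertex $x$, let $K(x)$ be the cluster containing $x$, or $\{x\}$ if there is none. Let $P(x)$ be the union of all critical sets contained in $K(x)\setminus\{x\}$. A neighbor of $x$ is \emph{available} if it is free and lies in $K(x)\setminus P(x)$.

As long as there is a free vertex, we perform the following \emph{round}.
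\begin{enumerate}[label=(\arabic*)]
\item Choose a free vertex $x$ for which $|P(x)|$ is smallest, and declare it a center.
\item While $x$ has an available neighbor, choose one, say $y$, that has the most common neighbors with $x$ in the original graph $G$. Delete the edge $xy$ from $\Gamma$ and declare $y$ a leaf.
\end{enumerate}
Availability is recomputed after each deletion, and ties are broken arbitrarily. The preference for many common neighbors will matter only when $m=3/2$.

Each deleted edge joins a center to a leaf, and each leaf lies in exactly one deleted edge. So the deleted edges form a star forest $F$. By Lemma~\ref{lem:strong}(c), it remains to show that $G\setminus F$ has no strong set.

\subsection{Critical sets}
\begin{claim}\label{cl:load}
At all times, every strong set has load at most $k$. In particular, it contains at most $k$ leaves.
\end{claim}
\begin{proof}
This holds initially, since $d_G(W)\leq m$. Consider the deletion of an edge $xy$, where $y$ becomes a leaf, and a set $W$ that is strong afterwards. Then $W$ was strong before. If $y\notin W$, its load is unchanged. If $x,y\in W$, then its excess falls by one and it gains one leaf, so its load is again unchanged. Finally, suppose that $y\in W$ and $x\notin W$. Before the deletion we had $y\in K(x)$, and hence $W\subseteq K(x)\setminus\{x\}$. Since $y\notin P(x)$, the set $W$ was not critical. Its load was thus at most $k-1$, and it grows by one.

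The last assertion follows because strong sets have non-negative excess.
\end{proof}

\begin{claim}\label{cl:critical}
At any time, let $K$ be a cluster and let $A,B\subseteq K$ be critical. Then
\begin{enumerate}
\item $K\cap T\subseteq A$ and $d(K)<d(A)+1$;
\item $A\cup B$ is critical;
\item no edge joins $A\setminus B$ to $B\setminus A$.
\end{enumerate}
In particular, each set $P(x)$ is empty or critical.
\end{claim}
\begin{proof}
Let $W\supseteq A$ be strong. By Lemma~\ref{lem:strong}(a), each of the two terms of $\ell(W)$ is at least the corresponding term of $\ell(A)=k$. By Claim~\ref{cl:load}, both terms are equal to those of $A$, and $W$ is critical. Taking $W=K$ gives (a).

Next we show that $A$ and $B$ intersect. If $K$ contains a leaf, this follows from (a). Otherwise $d(A),d(B)\geq k$, and if the sets were disjoint, Lemma~\ref{lem:strong}(a) would give $d(K)\geq2k\geq k+1>m$, which is impossible. Hence $A\cup B$ is strong, and by the first paragraph it is critical.

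Finally, $d(A\cap B)\leq d(A)$ since $A$ is strong. So \eqref{eq:supermodular} gives
\[
 d(B)+e(A\setminus B,B\setminus A)\leq d(A\cup B)\leq d(K)<d(B)+1,
\]
which proves (c).
\end{proof}

The next claim is the reason for our choice of centers.

\begin{claim}\label{cl:center}
If, at some moment of the round of $x$, the set $P(x)$ contains a free neighbor of $x$, then it also contains a leaf created in this round.
\end{claim}
\begin{proof}
Suppose that $P=P(x)$ contains a free neighbor $y$ of $x$ but no leaf created in this round. Only edges at $x$ have been deleted during the round, and $x\notin P$. So $P$ was already critical when $x$ was chosen. It also lay in the cluster of $x$ then, because the present cluster of $x$ was strong then.

Thus, at the moment when $x$ was chosen, $y$ was a free neighbor of $x$ in $P(x)$, and $K(y)=K(x)$. We argue at that moment. If $x\in P(y)$, then the edge $xy$ joins $P(y)\setminus P(x)$ to $P(x)\setminus P(y)$, contrary to Claim~\ref{cl:critical}(c). Hence $P(y)$ is empty or a critical subset of $K(x)\setminus\{x\}$. Therefore $P(y)\subseteq P(x)\setminus\{y\}$, which contradicts the choice of $x$.
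\end{proof}

\subsection{Proof of Theorem~\ref{thm:partition}}
Suppose for a contradiction that the final graph $G\setminus F$ has a cluster $U$. For a center $x\in U$, let $N^+(x)$ consist of those neighbors of $x$ in $(G\setminus F)[U]$ that are leaves or became centers after $x$. Call $x$ \emph{heavy} if $|N^+(x)|>k$.

\begin{claim}\label{cl:heavy}
Let $x\in U$ be a heavy center. Then $\varepsilon>0$ and $|N^+(x)|=k+1$. Moreover, at the end of the round of $x$,
\begin{enumerate}
\item $P(x)$ is critical and contains $N^+(x)$;
\item $P(x)$ contains a leaf created in this round;
\item $d(K(x))\geq1-\varepsilon$.
\end{enumerate}
\end{claim}
\begin{proof}
We argue at the end of the round, and write $K=K(x)$ and $P=P(x)$. The set $U$ is strong at this time, so $U\subseteq K$. Every vertex of $N^+(x)$ is free or a leaf. As $K$ contains at most $k$ leaves, some vertex of $N^+(x)$ is free. No neighbor of $x$ is available, so all free vertices of $N^+(x)$ lie in $P$. Hence $P$ is non-empty and thus critical, and by Claim~\ref{cl:critical}(a) it contains the leaves of $N^+(x)$ as well. This proves (a), and (b) follows from Claim~\ref{cl:center}.

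Let $j\geq|N^+(x)|\geq k+1$ be the number of neighbors of $x$ in $P$. Then
\[
 d(P)+j-m=d(P\cup\{x\})\leq d(K)<d(P)+1.
\]
So $j<m+1$, which forces $j=k+1$ and $\varepsilon>0$. Since $d(P)\geq0$, the same display gives (c).
\end{proof}

Let $h$ be the number of heavy centers in $U$.

\begin{claim}\label{cl:few}
We have $h\leq k-1+2\varepsilon$.
\end{claim}
\begin{proof}
We may assume that $h\geq1$. Let $x_1,\dots,x_h$ be the heavy centers, in the order in which they were chosen. Let $\Gamma_i$ be the graph at the end of the round of $x_i$, and let $K_i$ be its cluster containing $U$. Put $\Gamma_0\coloneqq G$ and define $K_0$ in the same way, so that $K_0\supseteq K_1\supseteq\dots\supseteq K_h$. By Claim~\ref{cl:heavy}(b), an edge with both ends in $K_i$ was deleted in the round of $x_i$. Together with Lemma~\ref{lem:strong}(a), this gives
\[
 d_{\Gamma_i}(K_i)\leq d_{\Gamma_{i-1}}(K_i)-1\leq d_{\Gamma_{i-1}}(K_{i-1})-1.
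\]
By Claim~\ref{cl:heavy}(c), it follows that $1-\varepsilon\leq d_{\Gamma_h}(K_h)\leq m-h=k+\varepsilon-h$.
\end{proof}

We now count the edges of $(G\setminus F)[U]$. Let $u\coloneqq|U|$. Since $U$ is strong, $\binom u2\geq m(u-1)$. So $u\geq2m$, and in particular $u\geq3$ and $u>k$. List the centers of $U$ in the order in which they were chosen, followed by the leaves of $U$. There are at most $k$ leaves, so the first $u-k$ vertices are centers. Each of them has at most $k$ later neighbors, or $k+1$ if it is heavy. The last $k$ vertices span at most $\binom k2$ edges. Therefore
\[
 (k+\varepsilon)(u-1)\leq e_{(G\setminus F)[U]}\leq k(u-k)+h+\binom k2=k(u-1)-\binom k2+h.
\]
Using $\binom k2\geq k-1$, $u\geq3$, and Claim~\ref{cl:few}, we obtain
\[
 k-1+2\varepsilon\leq\binom k2+\varepsilon(u-1)\leq h\leq k-1+2\varepsilon,
\]
so equality holds throughout. Since $m>1$, we have $h=k-1+2\varepsilon>0$, and Claim~\ref{cl:heavy} yields $\varepsilon>0$. Equality then forces $u=3$, and the integrality of $h$ forces $\varepsilon=1/2$. As $2m\leq u$, only one possibility remains: $m=3/2$, $k=h=1$, and $U$ is a triangle.

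To exclude it, write $U=\{x,y_1,y_2\}$, where $x$ is the heavy center, so that $N^+(x)=\{y_1,y_2\}$. Let $P$ be the set $P(x)$ at the end of the round of $x$. By Claim~\ref{cl:heavy}, it is strong and contains $y_1$, $y_2$, and a vertex $z$ such that $xz$ was deleted in this round. The edges $xy_1$ and $xy_2$ are never deleted, so the set $Y\coloneqq\{y_1,y_2,z\}$ has three elements.

Consider the moment just before $xz$ was deleted. At that moment
\begin{equation}\label{eq:full}
 d(P\cup\{x\})\geq d(P)+3-\tfrac32\geq\tfrac32.
\end{equation}
The cluster $K(x)$ contained $P\cup\{x\}$, so its excess was at least $3/2$, and by Claim~\ref{cl:load} it contained no leaf. Hence $y_1$ and $y_2$ were free, and by Claim~\ref{cl:center} both were available.

Inequality \eqref{eq:full} holds in $G$ as well, where no excess is larger than $3/2$. It follows that, in $G$, the vertex $x$ has no neighbor in $P\setminus Y$, and no vertex outside $P\cup\{x\}$ has two neighbors in this set. So for each $y\in Y$, the number of common neighbors of $x$ and $y$ in $G$ is the degree of $y$ in $G[Y]$. Since the procedure chose $z$, this vertex has the largest degree in $G[Y]$.

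As $y_1y_2$ is an edge, $z$ has a neighbor in $Y$. That neighbor has degree two in $G[Y]$, and therefore so does $z$. The only deleted edge at the leaf $z$ is $xz$, so $Y$ is a triangle in $G\setminus F$. Triangles are strong for $m=3/2$, and hence $U\cup Y$ is strong by Lemma~\ref{lem:strong}(b). This contradicts the maximality of $U$ and proves Theorem~\ref{thm:partition}.\qed

\appendix

\section{Deleting a subgraph of bounded degree}\label{sec:degree}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
The clusters of $G$ are disjoint, and every strong set of a subgraph of $G$ lies in one of them. By Lemma~\ref{lem:strong}(c), we may treat them separately, and so assume that $V\coloneqq V(G)$ is strong. Let $\Gamma$ be a maximal spanning subgraph of $G$ in which all excesses are at most $0$. We show that $\Gamma$ omits at most $a$ edges of $G$, and that deleting a matching from $\Gamma$ destroys all its strong sets. The omitted edges and the matching together form the required graph $F$.

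For $\Gamma\subseteq\Gamma'\subseteq G$, let $D(\Gamma')$ be the maximum of $\sum_i d_{\Gamma'}(V_i)$ over all partitions $\{V_i\}$ of $V$. Then $D(\Gamma)=0$ and $D(G)=d_G(V)\leq a/q$. For the first assertion it thus suffices to show that $D(\Gamma'+e)\geq D(\Gamma')+1/q$ for each edge $e$ of $G$ outside $\Gamma'$. Take an optimal partition for $\Gamma'$. If $e$ lies inside a part, then adding $e$ increases the sum by one. Otherwise, the maximality of $\Gamma$ gives a set $W$ with $d_{\Gamma+e}(W)\geq1/q$. Suppose that the partition cuts $W$ into $j$ pieces. None of them contains $e$, so each has excess at most $0$ in $\Gamma+e$. Hence at least $m(j-1)+1/q$ edges of $\Gamma+e$ run between the pieces, and merging the corresponding parts increases the sum by at least $1/q$.

The strong sets of $\Gamma$ are exactly the sets of size at least two and excess $0$. Call the inclusion-minimal ones \emph{atoms}. If two atoms share two vertices, then their intersection is strong by \eqref{eq:supermodular}, so they coincide. Distinct atoms $A_1,\dots,A_j$ are therefore edge-disjoint. Since their union has excess at most $0$,
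\[
 \sum_{i=1}^j(|A_i|-1)\leq|A_1\cup\dots\cup A_j|-1.
\]
In each component of the hypergraph of atoms, order the atoms so that each one after the first meets the union of its predecessors. By the last inequality, it meets this union in exactly one vertex. An atom $A$ spans $m(|A|-1)>|A|-1$ edges, so it has an edge avoiding any given vertex. We may thus choose in each atom an edge that is disjoint from all earlier atoms. The chosen edges form a matching. Every strong set of $\Gamma$ contains an atom, so its excess is negative once this matching is deleted.
\end{proof}

\section{\texorpdfstring{The threshold for $K_{2,t}$ versus star forests}{The threshold for K(2,t) versus star forests}}\label{sec:stars}

\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Note that $s\geq1$ and $t\geq6$. The graph $H\coloneqq K_{2,t}$ is strictly $1$-balanced, with $m_1(H)=2t/(t+1)$. Put
\[
 N\coloneqq t+2s,\qquad\beta\coloneqq m(K_{2,N})=\frac{2N}{N+2}=2-\frac4{N+2}.
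\]
Then $1/\beta=1/2+1/N$, and $\beta<m_1(H)$ since $N<2t$. By Theorem~\ref{thm:general}(a), it suffices to prove that $\rho=\beta$. For $t'\geq3$, we call the two vertices of degree $t'$ in $K_{2,t'}$ its \emph{hubs}.

Color the edges of $K_{2,N}$. If no color $i\geq2$ contains a star with $\Delta(H_i)$ edges, then each hub lies in at most $s$ edges of colors other than $1$, and so color $1$ contains $K_{2,t}$. By the pigeonhole principle, a disjoint union of sufficiently many copies of $K_{2,N}$ is Ramsey for $(H,H_2,\dots,H_r)$. Hence $\rho\leq\beta$.

Now let $m(G)<\beta$. We claim that two copies of $H$ in $G$ that share a vertex have the same pair of hubs. Suppose not, and let $S$ and $J$ be their union and intersection. Then $J$ contains no $K_{2,3}$. Being a subgraph of $K_{2,t}$, it therefore satisfies $e_J\leq v_J$. Since $2v_H-e_H=4$,
\[
 2-\frac{e_S}{v_S}=\frac{8-2v_J+e_J}{2t+4-v_J}.
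\]
The right-hand side equals $6/(2t+3)$ if $v_J=1$, is at most $5/(2t+2)$ if $v_J=2$, and is at most $(8-v_J)/(2t+4-v_J)\leq5/(2t+1)$ if $v_J\geq3$. In every case it is at most $6/(2t+3)$, which is at most $4/(N+2)$ because $t\geq6s$. So $e_S/v_S\geq\beta$, a contradiction.

It follows that each component of $G^{\{H\}}$ is a copy of $K_{2,t'}$ with $t\leq t'<N$. In each component, take two vertex-disjoint stars with $s$ edges, one at each hub. In each star, give color $i$ to $\Delta(H_i)-1$ edges, for every $i\geq2$. Give color $1$ to all remaining edges of $G$. Color $i\geq2$ then has maximum degree less than $\Delta(H_i)$. Within each component, the hubs have $t'-2s<t$ common neighbors in color $1$, so this color contains no copy of $H$. Thus $G$ is not Ramsey, and $\rho=\beta$.
\end{proof}

\end{document}
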